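\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{pgraph}[theorem]{{}}

\newcommand\ptitle[1]{(\textbf{#1})\ }
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\newcommand\F{\mathbb F}
\newcommand\K{\mathbb K}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cJ{\mathcal J}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cR{\mathcal R}
\newcommand\cU{\mathcal U}
\newcommand\cZ{\mathcal Z}
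\newcommand\hL{\widehat{\mathcal L}}
\newcommand\fg{\mathfrak g}
\newcommand\ii{\mathfrak i}
\newcommand\jj{\mathfrak j}
\newcommand\fl{\mathfrak l}
\newcommand\fsu{\mathfrak{su}}
\newcommand\al{\alpha}
\newcommand\sg{\sigma}
\newcommand\ep{\varepsilon}

\begin{document}

\title[Simple Lie algebras with nilpotent elements]{Special Unitary Lie Algebras and Simple Lie Algebras with Nilpotent Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zelmanov's classification of simple Lie algebras with a finite grading, and the structure theorems for root graded Lie algebras and Lie tori, obtain associative coordinates from a given grading. We show that in characteristic $0$ one ad-nilpotent element is enough. A simple Lie algebra $\cL$ with a nonzero ad-nilpotent element is either finite-dimensional over its centroid, or it is the special unitary Lie algebra of a $*$-simple associative algebra, or it is an order in such a Lie algebra. The order is the whole special unitary Lie algebra if $\cL$ is boundedly simple, or if the Jordan algebra of some Jordan element of $\cL$ is simple. No grading, $\mathfrak{sl}_2$-triple, invariant form or chain condition is assumed.
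\end{abstract}

\maketitle
\tableofcontents

\section{INTRODUCTION}

A finite-dimensional simple Lie algebra over a field of characteristic $0$ is isotropic exactly when it contains a nonzero ad-nilpotent element. The Jacobson--Morozov theorem turns that element into a grading, and the grading leads to coordinates: outside the exceptional types and triality, the algebra is special linear or special unitary (\cite{S}, \cite{T}). In this paper we obtain such coordinates for simple Lie algebras of arbitrary dimension, starting from the nilpotent element alone.

The principal infinite-dimensional forms of the classical theory take the grading as a hypothesis. Zelmanov classified the simple Lie algebras with a nontrivial finite $\mathbb Z$-grading \cite{Z2}. Lie algebras graded by finite root systems were coordinatized in \cite{BM}, \cite{BZ} and \cite{ABG}, and that line of work continues (see for example \cite{DS}). Our starting point was the theorem of Allison and Benkart \cite{AB} that a centreless Lie torus of type $\mathrm{BC}_r$, $r\ge3$, is a special unitary Lie algebra. It is natural to ask how much of the grading such a conclusion requires. In infinite dimension there is no Jacobson--Morozov theorem to supply one. Already a simple associative algebra can have elements of square zero and no nontrivial idempotents, as the reduced $C^*$-algebra of a nonabelian free group does.

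The program of studying Lie algebras through their ad-nilpotent elements and inner ideals goes back to Benkart \cite{Be}. Fern\'andez L\'opez, Garc\'{\i}a and G\'omez Lozano \cite{FGG} attached a Jordan algebra $\cL_a$ to each element $a$ with $(\ad a)^3=0$; the resulting theory is presented in \cite{F}. The classification theorems in this direction that we know of need an idempotent, and hence a grading, or else a finiteness condition, as for finitary algebras \cite{Ba} and locally finite algebras \cite{BR}.

Our main result is Theorem \ref{thm:main}. Let $\cL$ be a simple Lie algebra which has a nonzero ad-nilpotent element and is infinite-dimensional over its centroid. Then there is a $*$-simple associative algebra $(\cR,*)$ such that $\cL$ is the special unitary Lie algebra $\fsu(\cR,*)$ or an \emph{order} in it (Definition \ref{def:order}). This is an analogue for Lie algebras of Zelmanov's theorem on prime Jordan algebras \cite{Z1}. Moreover, $\cL=\fsu(\cR,*)$ if some $\cL_a$ is simple. The same holds if $\cL$ is \emph{boundedly simple}, meaning that every nonzero element generates $\cL$ as an ideal using commutators of bounded length. We do not know whether a proper order can be simple.

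Chapter \ref{sec:prelim} contains background, and introduces operators $T_u$ on $\cL_a$ which are matrix coefficients of the adjoint representation. In Chapter \ref{sec:degree} we prove two lemmas on polynomial maps, which take the place of arguments with weights. Chapter \ref{sec:PI} treats the case when some $\cL_a$ satisfies a polynomial identity, where a grading does exist. In the remaining case we may take $\cL_a$ to be hermitian, and Chapter \ref{sec:herm} shows that the $T_u$ are then, after restriction, two-sided multiplications. In Chapter \ref{sec:quad} we deduce a quadratic relation among matrix coefficients and use it to construct a module on which $a$ acts with square zero. The algebra $\cR$ comes from this module, and the structure theorem is proved in Chapter \ref{sec:main}. Chapter \ref{sec:conclude} gives a consequence for graded-simple algebras and some remarks.

We rely on Zelmanov's theorems (Section \ref{subsec:Z}) and on the theory of generalized identities \cite{BMM}. The identities in Lemma \ref{lem:H} are Herstein's. Proposition \ref{prop:M} is a case of the outer Galois theory of prime rings due to Kharchenko and Montgomery (see \cite{Mo}), for which we include a direct proof.

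\section{PRELIMINARIES}\label{sec:prelim}

\subsection{Conventions}\

Throughout, $\F$ is \emph{a field of characteristic $0$}. Associative algebras need not be unital. For a Lie algebra $\fg$, let $\cU(\fg)$ be its enveloping algebra, with standard filtration $\cU_k(\fg)$. The space $\cU_k(\fg)$ is spanned by the powers $x^j$, $x\in\fg$, $j\le k$. So a linear map on $\cU(\fg)$ is determined by its values on the formal series $e^{tx}$. If $\K\supseteq\F$ is a field, then $\Hom_\F(\cU(\fg),\K)$ is a commutative domain under convolution, since $f\mapsto f(e^{tx})$ is multiplicative and the coefficients of $f(e^{tx})$ are polynomial in $x$.

A map of vector spaces is \emph{polynomial} if its restrictions to finite-dimensional subspaces are. A condition holds for \emph{generic} $x$ if it holds off the zero set of some nonzero polynomial map. The values of a polynomial map at generic points span the same space as all of its values.

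\subsection{Associative algebras with involution}\

For an associative algebra with involution $(\cR,*)$, let $H(\cR)$ and $K(\cR)$ denote the symmetric and the skew elements. The algebra is \emph{$*$-simple} if $\cR^2\ne0$ and it has no nonzero proper $*$-ideals. It is \emph{$*$-prime} if products of nonzero $*$-ideals are nonzero.

\begin{definition}
Let $(\cR,*)$ be $*$-simple with centre $Z$, and let $K=K(\cR)$. The \emph{special unitary Lie algebra} of $(\cR,*)$ is
\[\fsu(\cR,*)=[K,K]/(Z\cap[K,K]).\]
When $\cR=\cR_1\oplus\cR_1^{\mathrm{op}}$ with the exchange involution, this is the special linear Lie algebra $[\cR_1,\cR_1]$ modulo its centre.
\end{definition}

If $n$ lies in an associative algebra $\cA$, the \emph{homotope} $\cA^{(n)}$ is $\cA$ with the product $r\bullet s=rns$. The \emph{local algebra} is $\cA_n=\cA^{(n)}/\{r\mid nrn=0\}$. Likewise a Jordan algebra $\cJ$ has homotopes $\cJ^{(n)}$, in which the square of $z$ is $U_zn$, and local algebras $\cJ_n=\cJ^{(n)}/\ker U_n$. We linearize $U$ so that $U_{z,z}=U_z$.

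\begin{lemma}\label{lem:H}
Let $(\cA,*)$ be an algebra with involution, and let $n\in H(\cA)$ or $n=1$. Form all products, powers and commutators in $\cA^{(n)}$.
\begin{itemize}
\item[(a)] If $\jj$ is an ideal of the Jordan algebra $H(\cA^{(n)})$ and $p\in\jj$, then $H(\cA\bullet p^4\bullet\cA)\subseteq\jj$.
\item[(b)] Let $I$ be a $*$-ideal of $\cA$, let $S$ be the span of $H(I)\bullet H(I)$, and let $I_S=\cA\bullet[S,S]\bullet\cA$. Then the $*$-ideal $I_S$ of $\cA$ lies in the subalgebra of $\cA^{(n)}$ generated by $S$, and $[I_S,\cA]\subseteq S$.
\end{itemize}
\end{lemma}

\begin{proof}
We omit the symbol $\bullet$.

(a) Let $v=p^2$ and $r\in\cA$. The Jordan product of $p$ with $rp+pr^*$ shows that $rv+vr^*\in\jj$. The square of this element is
\[rv^2r^*+v(r^*r)v+\big((rvr)v+v(rvr)^*\big).\]
So $rv^2r^*\in\jj$, and we linearize in $r$.

(b) For $z,w\in H(I)$ we have $[zw,r]=z(wr+r^*w)-(zr^*+rz)w$, so $S$ is a Lie ideal. The subalgebra generated by $S$, and the set $\{r\mid[r,\cA]\subseteq S\}$, are both subalgebras and Lie ideals containing $S$. Any such set contains $[s,s']r=[s,s'r]-s'[s,r]$, and therefore also $r'[s,s']r$, for $s,s'\in S$ and $r,r'\in\cA$.
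\end{proof}

\subsection{Jordan elements}\

In this section, \emph{$\cL$ is a simple Lie algebra}. An element $a\in\cL$ is a \emph{Jordan element} if $(\ad a)^3=0$.

\begin{pgraph}\label{pg:J}
We need the following known facts; see also \cite{F}.
\begin{itemize}
\item[(J1)] If $\cL$ has a nonzero ad-nilpotent element, then it has a nonzero Jordan element (Kostrikin's lemma; see \cite{Be}).
\item[(J2)] If $x\ne0$, then $(\ad x)^2\ne0$ \cite{G}.
\item[(J3)] Let $a\neq 0$ be a Jordan element, and let $x\mapsto\bar x$ be the projection onto $\cJ=\cL_a:=\cL/\ker(\ad a)^2$. Then $\cJ$ is a Jordan algebra with
\[\bar x\cdot\bar y=\tfrac12\overline{[[x,a],y]},\qquad U_{\bar x}\bar y=\tfrac14\overline{(\ad x)^2(\ad a)^2y}.\]
Define an injection $\beta:\cJ\to\cL$ by $\beta\bar y=-\frac12(\ad a)^2y$. Then each $\beta z$ is a Jordan element, and $(\ad\beta z)^2x=-2\beta(U_z\bar x)$ \cite{FGG}.
\item[(J4)] $\cL_a$ is strongly prime, that is, prime and nondegenerate \cite{GG}.
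\item[(J5)] If $b\ne0$ is a Jordan element and $b\in(\ad b)^2\cL$, then $\cL$ has a nontrivial finite $\mathbb Z$-grading (\cite[Lem.~V.8.2]{S}, \cite{FGG}).
\end{itemize}
\end{pgraph}

\begin{pgraph}\ptitle{The operators $T_u$}
For $u\in\cU(\cL)$, define $T_u\in\End_\F(\cJ)$ by
\[T_uz=-\overline{u\cdot\beta z},\]
using the adjoint action. The map $u\mapsto T_u$ vanishes on the ideal generated by $a^3$. Since $\cL$ is simple,
\begin{equation}\label{eq:irred}
\cJ=\{T_uz\mid u\in\cU(\cL)\}\qquad\text{for }0\ne z\in\cJ.
\end{equation}
For $A=\ad a$ and $X=\ad x$, the relation $[A,[A,[A,X]]]=0$ gives $A^2XA^2=0$. Hence $T$ vanishes on $\cU_1(\cL)$, and by (J3) we have $T_{x^2}=2U_{\bar x}$. It follows from this and (J3) that
\begin{equation}\label{eq:local}
\cL_{\beta h}=\cJ_h\qquad\text{for }0\ne h\in\cJ.
\end{equation}

Let $g$ be the exponential of an element of $t\cL[[t]]$. Then $g$ acts by an automorphism of $\cL[[t]]$, so $(\ad g\beta z)^2=g(\ad\beta z)^2g^{-1}$. Applying both sides to $\beta w$ and using (J3), we get
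\begin{equation}\label{eq:struct}
U_{T_gz}=T_g\,U_z\,T_{g^{-1}}\qquad\text{for }z\in\cJ[[t]].
\end{equation}
\end{pgraph}

\subsection{Theorems of Zelmanov}\label{subsec:Z}\

A Jordan algebra is \emph{PI} if it satisfies an identity that does not hold in all special Jordan algebras. We use the following results.
\begin{itemize}
\item[(Z1)] A strongly prime Jordan algebra $\cJ$ is special or PI. If it is PI, then its centre $Z$ is nonzero and $Z^{-1}\cJ$ is simple and unital, being finite-dimensional over its centre or the algebra of a bilinear form (\cite{Z1}, \cite{MZ}).
\item[(Z2)] The free special Jordan algebra on countably many generators has a nonzero ideal $\cZ$ that is closed under substitutions and under all $k$-tads $p_1\cdots p_k+p_k\cdots p_1$ (\cite{Z1}, \cite{MZ}). Thus $\cZ$ contains every symmetric element of the associative algebra that it generates. The values of $\cZ$ in a special Jordan algebra $\cJ$ form an ideal $\cZ(\cJ)$.
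\item[(Z3)] A simple Lie algebra with a nontrivial finite $\mathbb Z$-grading is finite-dimensional over its centroid, or is isomorphic to $\fsu(\cR,*)$ for a $*$-simple algebra $(\cR,*)$ \cite{Z2}.\footnote{The Tits--Kantor--Koecher algebras of bilinear forms, listed separately in \cite{Z2}, are finitary orthogonal algebras and so have this form.}
\end{itemize}

\begin{lemma}\label{lem:normalize}
Let $\cJ\subseteq H(\cA')$ be a strongly prime Jordan algebra that is not PI. Then there is $0\ne h\in\cJ$ such that $\cJ_h$ consists of all symmetric elements of the subalgebra of $\cA'_h$ that it generates.
\end{lemma}

\begin{proof}
The ideal $\jj=\cZ(\cJ)$ is nonzero and nondegenerate, and $\jj=H(\cA_0)$, where $\cA_0$ is the subalgebra generated by $\jj$. Choose $p,q,h_2\in\jj$ with $h_1=pqp\ne0$ and $h=h_1h_2h_1\ne0$. For $z\in\cJ$,
\[zh_1=(zpq+qpz)p-q(pzp)\in\cA_0,\qquad h_1z\in\cA_0,\qquad h_1zh_1\in\jj.\]
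So $z_1hz_2\cdots hz_k\in\cA_0$ for $k\ge2$ and $z_i\in\cJ$, and its symmetric part lies in $\cJ$.
\end{proof}

\section{POLYNOMIAL MAPS OF BOUNDED $a$-DEGREE}\label{sec:degree}

In this chapter, \emph{$\fg$ is a Lie algebra that is generated as an ideal by an element $a$}.

\subsection{Formal conjugates}\

For $y\in\fg$, set
\[a_y=e^{t\ad y}a\in\fg[[t]].\]
The coefficients of these series span $\cU(\fg)\cdot a=\fg$. In the situation of \ref{pg:J} we have $\overline{a_y}=-t^2\bar y^{\,2}+\cdots$, and $\bar y^{\,2}\ne0$ for some $y$.

\begin{definition}
A polynomial map $N$ on $\fg$ has \emph{$a$-degree at most $d$} if $N(x+sa_y)$ has degree at most $d$ in $s$ for all $x,y\in\fg$.

Let $C\supseteq\F$ be a field. A homogeneous polynomial map from $\fg$ to a $C$-vector space is \emph{primitive} if, on some finite-dimensional subspace, finitely many of its $C$-coordinates are nonzero and have no common factor.
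\end{definition}

\begin{pgraph}\label{pg:lowest}
Suppose that a linear map $\varphi$ on $\cU(\fg)$ vanishes on $\cU_{k-1}(\fg)$ and on the ideal generated by $a^{d+1}$. Then $x\mapsto\varphi(x^k)$ has $a$-degree at most $d$. Indeed, the coefficient of $s^j$ in $\varphi((x+sa_y)^k)$ is $\binom kj\varphi(e^{ty}a^je^{-ty}x^{k-j})$.
\end{pgraph}

\begin{lemma}\label{lem:A}
Let $c$ and $N$ be homogeneous polynomial maps from $\fg$ to a $C$-vector space. Assume that $c$ has degree $d$, that $c(a_y)\ne0$ for some $y$, and that $N$ has $a$-degree at most $d$. Suppose that either
\begin{itemize}
\item[(i)] $N=\rho c$ for a polynomial function $\rho:\fg\to C$, or
\item[(ii)] $c$ is primitive and $N(x)\in Cc(x)$ for generic $x$.
\end{itemize}
Then $N$ is a constant multiple of $c$. In particular, $N=0$ if $N$ is homogeneous of degree $k>d$.
\end{lemma}

\begin{proof}
By unique factorization, (ii) implies (i). For generic $y$, the polynomial $c(x+sa_y)$ has degree exactly $d$ in $s$, so $\rho(x+sa_y)$ does not depend on $s$. Thus $d\rho_x(a_y)=0$ for generic $y$, and hence for all $y$. Since the coefficients of the $a_y$ span $\fg$, we have $d\rho=0$.
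\end{proof}

\subsection{Maps with values in a bimodule}\

We use the extended centroid of a prime algebra and Martindale's \emph{density lemma} \cite[Chap.~2]{BMM}. It says that if $e_1,\dots,e_l$ are linearly independent over the extended centroid, then every nonzero ideal contains elements $m_i,m_i'$ with $\sum_im_ie_1m_i'\ne0$ and $\sum_im_ie_jm_i'=0$ for $j>1$.

\begin{assumptions}\label{ass:B}
Let $\cB$ be an associative algebra, and let $\Omega$ be an ideal such that $\bar\cB=\cB/\Omega$ is prime, or is $*$-prime for some involution. The extended centroid $C_0$ of $\bar\cB$ is a field or a product of two fields. Call an ideal of $\cB$ \emph{large} if its image in $\bar\cB$ is essential. Products of large ideals are large. We assume:
\begin{itemize}
\item[(i)] $\Omega\ii_0=0$ for some large ideal $\ii_0$;
\item[(ii)] $c:\fg\to\cB$ is homogeneous of degree $d$, and for each primitive idempotent $\ep\in C_0$, the map $\ep c:\fg\to\ep\bar\cB C_0$ is primitive and $\ep c(a_y)\ne0$ for some $y$.
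\end{itemize}
Let $Y$ be a $\cB$-bimodule. Call $v\in Y$ \emph{negligible} if $v\ii=0$ for some large ideal $\ii$, and let $\bar Y$ be the quotient of $Y$ by the sub-bimodule of negligible elements.
\end{assumptions}

\begin{lemma}\label{lem:B}
Let $N:\fg\to Y$ be homogeneous of degree $k\ge d$, and assume that its image in $\bar Y$ has $a$-degree at most $d$. Suppose that for generic $x$ there are a left ideal $\fl$ and a large ideal $\ii$ such that $\fl\,c(x)\cB$ is large and
\begin{equation}\label{eq:prop}
\big(N(x)\,\mu\, c(x)-c(x)\,\mu\, N(x)\big)\,\ii=0\qquad\text{for all }\mu\in\fl.
\end{equation}
\begin{itemize}
\item[(a)] For generic $x$, the rule $m\,c(x)\,m'\mapsto m\,N(x)\,m'$ defines a bimodule map $\delta_x:\bar\cB c(x)\bar\cB\to\bar Y$. Any two of these maps agree on an essential ideal.
\item[(b)] If $k>d$, then every value of $N$ is negligible.
\end{itemize}
\end{lemma}

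\begin{proof}
Fix a generic $x$ and write $c,N$ for $c(x),N(x)$. Write $v\equiv v'$ when $(v-v')\ii=0$. If $e=\sum m_icm_i'$ and $v=\sum m_iNm_i'$, then \eqref{eq:prop} gives
\begin{equation}\label{eq:ev}
v\mu c\equiv e\mu N\qquad\text{for }\mu\in\fl.
\end{equation}
If $e\in\Omega$, it follows that $v$ is annihilated by the large ideal $\ii_0\fl c\,\ii$. So $\delta_x$ is well defined.

Let $\Gamma$ be the $C_0$-module of bimodule maps from essential ideals of $\bar\cB$ to $\bar Y$, where two maps are identified if they agree on an essential ideal. Fix a primitive idempotent $\ep$. Suppose that $\sum\xi_jN(x_j)=0$ in $\bar Y$, with $\xi_j\in\F$ and $x_j$ generic. We claim that
\[\textstyle\sum_j\xi_j\,\ep c(x_j)\otimes\ep\delta_{x_j}=0\qquad\text{in }\ep\bar\cB C_0\otimes_{\ep C_0}\ep\Gamma.\]
Write this tensor as $\sum_le_l\otimes\gamma_l$ with the $e_l$ independent. Then $\sum_l\gamma_l(me_lm')=0$ for all $m,m'$ in a sufficiently small nonzero ideal of $\bar\cB$ lying in $\ep\bar\cB$. By the density lemma, each $\gamma_l$ vanishes at a nonzero element of $\ep\bar\cB$. It then vanishes on the ideal generated by that element, so $\gamma_l=0$, as claimed.

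Let $\lambda:\ep\Gamma\to\ep C_0$ be linear. By the claim, $N(x)\mapsto\lambda(\ep\delta_x)\,\ep c(x)$, for generic $x$, extends to an $\F$-linear map on the span of the values of $N$ in $\bar Y$. Its composite with $N$ satisfies the hypotheses of Lemma \ref{lem:A}(ii). So $\lambda(\ep\delta_x)$ is independent of $x$, and is zero if $k>d$. This proves (a).

If $k>d$, then $\delta_x=0$ in $\Gamma$. So we can choose $e$ and $v$ as above such that $\cB e\cB$ is large and $v\ii'=0$ for a large ideal $\ii'$. For $m\in\cB$ and $\mu\in\fl$, \eqref{eq:prop} and \eqref{eq:ev} give
\[N\,me\mu\,c\equiv c\,me\mu\,N\equiv c\,mv\mu\,c.\]
Hence $N$ is annihilated by the large ideal $\cB e\fl c\,(\ii\cap\ii')$. This holds for generic $x$, and (b) follows.
\end{proof}

\section{JORDAN ELEMENTS OF PI TYPE}\label{sec:PI}

\subsection{Existence of a grading}

\begin{proposition}\label{prop:PI}
Let $a$ be a nonzero Jordan element of a simple Lie algebra $\cL$. If $\cJ=\cL_a$ is PI, then $\cJ$ is unital and $\cL$ has a nontrivial finite $\mathbb Z$-grading.
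\end{proposition}

\begin{proof}
Let $Z$ be the centre of $\cJ$, let $C$ be its field of fractions, and let $\tilde\cJ=Z^{-1}\cJ$, as in (Z1). Fix $0\neq z\in Z$. We claim that every $T_u$ commutes with multiplication by $z$.

If not, let $k$ be minimal such that $[T_u,z]\ne0$ for some $u\in\cU_k(\cL)$. Then $k\ge3$. Set
\[N(x)=[T_{x^k},z]/k!\quad\text{and}\quad c(x)=U_{\bar x},\]
regarded as elements of the $C$-space $\Hom_\F(\cJ,\tilde\cJ)$. By \ref{pg:lowest}, the nonzero map $N$ has $a$-degree at most $2$. So it suffices to verify (i) or (ii) of Lemma \ref{lem:A}. Since $U_{zw,w'}=U_{w,zw'}$, \eqref{eq:struct} gives, for $g=e^{tx}$ and $w,w'\in\cJ$,
\begin{equation}\label{eq:cent}
U_{T_g(zw),\,T_gw'}=U_{T_gw,\,T_g(zw')}.
\end{equation}

Suppose first that $\tilde\cJ=C$. Fix $w\ne0$, and let $f_m\in\Hom_\F(\cU(\cL),C)$ be the map $u\mapsto T_u(z^mw)$. Then \eqref{eq:cent} says that $f_{m+1}f_0=f_mf_1$. Hence $f_0^{m-1}$ divides $(f_1-zf_0)^m$ for every $m$. Taking terms of lowest degree, we see that $(\bar x^2w)^{m-1}$ divides $(N(x)w)^m$ as polynomials in $x$. Since $m$ is arbitrary, $\bar x^2$ divides $N(x)w$. So Lemma \ref{lem:A}(i) gives $N(x)w=0$, a contradiction.

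Now suppose that $\tilde\cJ\ne C$. Choose $x_1,x_2$ with $\bar x_1,\bar x_2$ independent over $C$. The central simple algebra $\tilde\cJ$ stays nondegenerate over the algebraic closure of $C$, so $U_{s_1\bar x_1+s_2\bar x_2}$ has no nontrivial zero there. Thus $c$ is primitive. The coefficient of $t^{k+2}$ in \eqref{eq:cent} gives
\[U_{Nw,\,cw'}=U_{cw,\,Nw'},\]
where $N=N(x)$ and $c=c(x)$. For generic $x$, the element $\bar x$ is invertible in $\tilde\cJ$. Then we can choose $w'\in\cJ$ with $0\ne cw'=z_0\in Z$, and we put $v=Nw'$. The operator $U_{cw,v}$ is now multiplication by $z_0Nw$. Applying it to $1$, we find that $z_0Nw=(cw)v$. Therefore
\[p(vq)+v(pq)=2(pv)q\qquad\text{for }p,q\in\tilde\cJ.\]
Interchanging $p$ and $q$ and subtracting, we obtain $p(vq)=(pv)q=v(pq)$. So $v\in C$ and $N=z_0^{-1}vc$. Lemma \ref{lem:A}(ii) gives $N=0$, and the claim is proved.

By the claim and \eqref{eq:irred}, $z\cJ=\cJ$. So $\cJ$ has a unit $\bar e$. By (J3), $b=\beta\bar e$ satisfies $(\ad b)^2e=-2b$, and (J5) applies.
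\end{proof}

\section{JORDAN ELEMENTS OF HERMITIAN TYPE}\label{sec:herm}

\subsection{Generalized identities}

\begin{assumptions}\label{ass:H}
In this chapter and the next we assume that:
\begin{itemize}
\item[(H1)] $\cL$ is a simple Lie algebra, and $\cL_b$ is not PI for any nonzero Jordan element $b$.
\item[(H2)] $a$ is a nonzero Jordan element with $\cJ=\cL_a=H(\cA)$, where $(\cA,*)$ is an algebra with involution in which every nonzero $*$-ideal meets $\cJ$.
\end{itemize}
\end{assumptions}

\begin{remark}\label{rem:H2}
Given (H1) and any nonzero Jordan element $a$, we can achieve (H2) by replacing $a$ with some $\beta h$. To see this, use (Z1), Lemma \ref{lem:normalize} and \eqref{eq:local}, and then factor out a $*$-ideal that is maximal among those containing no nonzero symmetric element.
\end{remark}

\begin{pgraph}\label{pg:free}\ptitle{Freeness}
By (J4), $\cA$ is $*$-prime. So it has a prime ideal $P$ with $P\cap P^*=0$. Let $C$ be the extended centroid of $\cA/P$, let $\cD$ be the unital central closure of $\cA/P$, and let $\pi:\cA\to\cD$ be the natural map. Then $\pi$ is injective on $\cJ$.

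The algebra $\cA/P$ satisfies no nontrivial generalized polynomial identity. Otherwise, by Martindale's theorem \cite[Chap.~6]{BMM}, it has a nonzero ideal whose elements $r$ all satisfy $\dim_Cr\cD r<\infty$. The preimage of that ideal contains a nonzero $*$-ideal, and hence some $0\ne h\in\cJ$. Then $\cJ_h$ is PI, contrary to (H1) and \eqref{eq:local}.

A prime algebra that satisfies a nontrivial generalized identity on a nonzero ideal, with or without involution, satisfies a nontrivial generalized polynomial identity (\cite[Chap.~6]{BMM}, \cite{C}). Consequently a nonzero generalized polynomial with coefficients in $\cD$ cannot vanish identically in any of the following cases:
\begin{itemize}
\item its variables range over a nonzero ideal of $\pi(\cA)$;
\item $P=0$, and its variables are $r_i$ and $r_i^*$ with $r_i$ ranging over a nonzero ideal;
\item its variables range over $\pi(H(I))$ for a nonzero $*$-ideal $I$.
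\end{itemize}
(If $P\ne0$, the third case follows from the first, because $\pi(H(I))\supseteq\pi(I\cap P^*)$.) We refer to these facts as \emph{freeness}. In particular, we may fix $x_1,x_2\in\cL$ such that $\pi(\bar x_1)$ and $\pi(\bar x_2)$ are independent over $C$.
\end{pgraph}

\subsection{Two-sided multiplications}\

For $p,q\in\cA$, define $M(p,q)\in\End_\F(\cJ)$ by
\[M(p,q)z=pzq^*+qzp^*.\]
For a $*$-ideal $I$, let $\cM(I)$ be the span of the $M(p,q)$ with $p,q\in I$. Then $\cM=\cM(\cA)$ is an algebra containing $U_z$ for $z\in\cJ$, and $\cM(I)$ is an ideal of $\cM$. By freeness,
\[M(p,q)\mapsto\pi(p)\otimes\pi(q^*)+\pi(q)\otimes\pi(p^*)\]
is a well-defined embedding of $\cM$ in $\cE=\cD\otimes_C\cD^{\mathrm{op}}$. We treat it as an inclusion.

\begin{proposition}\label{prop:M}\
\begin{itemize}
\item[(a)] Every nonzero ideal of $\cM$ contains $\cM(I)$ for some nonzero $*$-ideal $I$, and $\cM$ is prime.
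\item[(b)] Elements of $\cM$ that are independent over $C$ are independent over the extended centroid of $\cM$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $I_0=\pi(P^*)$ if $P\ne0$, and let $I_0=\cA$ if $P=0$. Let $\cE_0$ be the span of $I_0\otimes I_0$. If $0\ne m\in\cE$, the density lemma shows that $\cE_0m\cE_0$ contains a nonzero pure tensor. Hence it contains $\pi(I)\otimes\pi(I)$ for some nonzero $*$-ideal $I$.

(a) Let $\ii$ be an ideal of $\cM$ and $0\ne m\in\ii$. If $P\ne0$, then $\cE_0\subseteq\cM$, as we see by taking $p\in P^*$ and $q\in P$. So $\ii\supseteq\cE_0m\cE_0\supseteq\cM(I)$.

If $P=0$, then $\tau(p\otimes q)=q^*\otimes p^*$ defines an automorphism of $\cE_0$, and $\cM=\{r+\tau r\mid r\in\cE_0\}$. For $e,r,r'\in\cE_0$ we have, modulo $\cE_0\ii$,
\[e\,m\,r\,m\,r'\equiv-e\,m\,(\tau r)\,m\,(\tau r')\equiv e\,m\,(\tau r)\,m\,r'.\]
Thus $\cE_0\ii\supseteq\cE_0\,m(r-\tau r)m\,\cE_0$. By freeness, $m(r-\tau r)m\ne0$ for some $r=p\otimes q$. So $\cE_0\ii\supseteq I\otimes I$ for some $I$. Applying $1+\tau$ gives $\cM(I)\subseteq\cM\ii\subseteq\ii$.

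In both cases $\cM$ is prime, since $\cM(I)\cM(I')\ne0$ by freeness.

(b) Let $\lambda$ be in the extended centroid of $\cM$. Suppose $m_1,m_2\in\cM$ are nonzero and $m_i'=\lambda m_i\in\cM$. Then $m_1'\mu m_2=m_1\mu m_2'$ for all $\mu=M(p,q)$. By freeness, $m_1'\otimes m_2=m_1\otimes m_2'$ in $\cE\otimes_C\cE$. So $\lambda$ acts on a nonzero ideal of $\cM$ as multiplication by an element of $C$. Finally, by (a) and freeness, no nonzero element of $\cE$ annihilates a nonzero ideal of $\cM$.
\end{proof}

We can now prove the main result of this chapter.

\begin{theorem}\label{thm:elem}
For each $u\in\cU(\cL)$ there is a nonzero $*$-ideal $I$ of $\cA$ such that $T_u\cM(I)\subseteq\cM$.
\end{theorem}

\begin{proof}
Take $\cB=\cM$, $\Omega=0$, $c(x)=U_{\bar x}$ and $Y=\End_\F(\cJ)/\cM$. The operators $U_{\bar x_1}$, $U_{\bar x_1,\bar x_2}$, $U_{\bar x_2}$ are independent over $C$. So by Proposition \ref{prop:M}, Assumptions \ref{ass:B} hold, and the theorem asserts that every $T_u$ is negligible in $Y$.

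Suppose that this fails for some $u\in\cU_k(\cL)$, with $k$ minimal. Then $k\ge3$. Let $N(x)$ be the class of $T_{x^k}/k!$. By \ref{pg:lowest} and Lemma \ref{lem:B}(b), it is enough to verify \eqref{eq:prop} when $\bar x\ne0$.

Choose $w\in\cJ$ with $n:=\bar xw\bar x\ne0$, and put
\[\tilde T=t^{-2}T_{e^{tx}}=U_{\bar x}+\cdots,\qquad\tilde n=t^{-2}T_{e^{-tx}}w=n+\cdots.\]
By \eqref{eq:struct}, $\tilde T$ is a homomorphism of Jordan algebras from $\cJ[[t]]^{(\tilde n)}$ to $\cJ[[t]]^{(w)}$.

By freeness there is $h\in\cZ(\cJ^{(n)})$ with $(nh)^4n\ne0$. By Lemma \ref{lem:H} and freeness, the subalgebra of $\cA^{(n)}$ generated by $\cZ(\cJ^{(n)})$ therefore contains a nonzero $*$-ideal $I$ of $\cA$. Let $p,q\in I$. Then $h,p,q$ are the values in $\cA^{(n)}$, at some $z_1,\dots,z_l\in\cJ$, of polynomials $\mathbf h,\mathbf p,\mathbf q$, where $\mathbf h\in\cZ$ and $\mathbf p,\mathbf q$ lie in the algebra generated by $\cZ$. If $\mathbf z$ is a new variable, then by (Z2),
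\[\mathbf p\,\mathbf h\mathbf z\mathbf h\,\mathbf q^*+\mathbf q\,\mathbf h\mathbf z\mathbf h\,\mathbf p^*\]
is a Jordan polynomial. So it is preserved by $\tilde T$. As a function of $\mathbf z$, this says that
\begin{equation}\label{eq:inter}
\tilde T\,M_t=M_t'\,\tilde T,
\end{equation}
where $M_t,M_t'\in\cM[[t]]$. Here $M_t$ comes from evaluating at the $z_i$ in $\cA[[t]]^{(\tilde n)}$, and $M_t'$ from evaluating at the $\tilde Tz_i$ in $\cA[[t]]^{(w)}$.

At $t=0$, the latter values of $\mathbf h,\mathbf p,\mathbf q$ are $\bar xh\bar x$, $\bar xp\bar x$, $\bar xq\bar x$. So with $e=nh\bar xw$ and $\mu=M(pe,qe)$, we have
\[M_0=\mu\,c(x)\quad\text{and}\quad M_0'=c(x)\,\mu.\]
Choose a nonzero ideal $\ii$ of $\cM$ with $T_{x^j}\ii\subseteq\cM$ for all $j<k$. Then the coefficient of $t^{k-2}$ in \eqref{eq:inter} gives \eqref{eq:prop} for $\mu$. These operators $\mu$ span a left ideal $\fl$, and $\fl\,c(x)=\cM(I)U_{nhn}\ne0$.
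\end{proof}

\subsection{Boundedly simple Lie algebras}

\begin{definition}
A simple Lie algebra $\cL$ is \emph{boundedly simple} if there is an integer $d$ such that $\cL=\cU_d(\cL)\cdot x$ for all $x\ne0$. No bound is placed on the number of summands.
\end{definition}

\begin{proposition}\label{prop:simple}
If $\cJ$ is simple or $\cL$ is boundedly simple, then $H(I)=\cJ$ for every nonzero $*$-ideal $I$ of $\cA$.
\end{proposition}

\begin{proof}
The first case is clear, so suppose that $\cL$ is boundedly simple. For $y\in\cL$, let $g=\exp(tx_1+t^2y)$ and write
\[\tilde T=t^{-2}T_g=\textstyle\sum_jt^jS_j(y),\qquad S_0=U_{\bar x_1}.\]
We claim that for each $j$ there is a nonzero $*$-ideal $I_j\subseteq I$ with $S_i(y)H(I_j)\subseteq H(I)$ for all $i\le j$ and all $y$. For $j=0$ we take $I$.

Let $j\ge1$. Fix $w$ with $n=\bar x_1w\bar x_1\ne0$, and put $\tilde n=t^{-2}T_{g^{-1}}w$. For $z,z'\in H(I_{j-1})$, compare the coefficients of $t^j$ in
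\[\tilde T(U_{z,z'}\tilde n)=U_{\tilde Tz,\tilde Tz'}w.\]
All terms other than $S_j(y)(U_{z,z'}n)$ lie in $H(I)$, so this one does too. The span of the elements $U_{z,z'}n$ contains the cube of $H(I_{j-1})$ in $\cJ^{(n)}$, which is an ideal of $\cJ^{(n)}$. By freeness and Lemma \ref{lem:H}(a), that cube contains $H(I_j)$ for a nonzero $*$-ideal $I_j\subseteq I_{j-1}$. This proves the claim.

The component of degree $k$ in $y$ of $S_{2k-2}(y)$ is $T_{y^k}/k!$. So if $0\ne z\in H(I_{2d})$, then $T_uz\in H(I)$ for all $u\in\cU_d(\cL)$. Since $\cU_d(\cL)\cdot\beta z=\cL$, we get $\cJ=H(I)$.
\end{proof}

\section{QUADRATIC MODULES}\label{sec:quad}

We continue with Assumptions \ref{ass:H}, and we write $\cU=\cU(\cL)$.

\subsection{A relation among matrix coefficients}

\begin{proposition}\label{prop:minor}
There are a field $\K\supseteq\F$ and elements $f_{ij}\in\Hom_\F(\cU,\K)$, $1\le i,j\le2$, such that:
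\begin{itemize}
\item[(a)] $f_{ij}$ vanishes on $\cU_1$ and on the ideal generated by $a^3$;
\item[(b)] $f_{ij}(x^2)=2\ell_i(x)\ell_j'(x)$ for $\F$-linear maps $\ell_i,\ell_j':\cL\to\K$ with $\ell_i(x_j)=\ell_i'(x_j)=\delta_{ij}$;
\item[(c)] $f_{11}f_{22}=f_{12}f_{21}$.
\end{itemize}
\end{proposition}

\begin{proof}
We suppress $\pi$ from the notation. Let $V$ be a finite-dimensional subcoalgebra of $\cU$. By Theorem \ref{thm:elem}, there is a nonzero $*$-ideal $I$ with $T_u\cM(I)\subseteq\cM$ for all $u\in V$. By freeness, we can choose $h\in H(I)$ such that $\bar x_1h,\bar x_2h$ are independent over $C$, and so are $h\bar x_1,h\bar x_2$. Choose $C$-linear forms $\lambda_i,\lambda_i'$ on $\cD$ with $\lambda_i(\bar x_jh)=\lambda_i'(h\bar x_j)=\delta_{ij}$. Define $E:V\to\cE$ by $E(u)=T_uU_h$, and put
\[f_{ij}^V=(\lambda_i\otimes\lambda_j')E,\qquad r_i=(\lambda_i\otimes1)E,\qquad r_j'=(1\otimes\lambda_j')E.\]

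Products of functions on $V$ will be convolution products. For $w\in\cJ$, let $n_w(u)=U_hT_{S(u)}w$, where $S$ is the antipode. Then \eqref{eq:struct} gives $(Ez)\,w\,(Ez)=E(z\,n_wz)$ for $z\in\cJ$. At each $u\in V$ this is a generalized identity in $z$. By freeness it is an equality of tensors in $\cD^{\otimes3}$. Applying $\lambda_i\otimes1\otimes\lambda_j'$, we get
\[r_i\,w\,r_j'=f_{ij}^V\,n_w.\]
Hence $f_{22}^V\,r_1wr_1'=f_{11}^V\,r_2wr_2'$ for all $w$. Using freeness again, $f_{22}^V\,r_1\otimes r_1'=f_{11}^V\,r_2\otimes r_2'$. Applying $\lambda_1'\otimes\lambda_1$, we obtain
\begin{equation}\label{eq:cubic}
f_{11}^V\big(f_{11}^Vf_{22}^V-f_{12}^Vf_{21}^V\big)=0.
\end{equation}

The subcoalgebras $V$ form a directed set with union $\cU$. Take an ultrafilter containing each set $\{V\mid V\supseteq V_0\}$, and let $\K$ be the corresponding ultrapower of $C$. Let $f_{ij}(u)$ be the class of $(f_{ij}^V(u))_V$. Then (a) holds, and (b) follows from $E(x^2)=2\,\bar xh\otimes h\bar x$. Since $\Hom_\F(\cU,\K)$ is a domain and $f_{11}\ne0$, \eqref{eq:cubic} gives (c).
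\end{proof}

\subsection{Construction of the module}

\begin{theorem}\label{thm:quad}
Under Assumptions \ref{ass:H}, there is a Lie algebra of linear operators which is a central extension of $\cL$ and in which some preimage $\hat a$ of $a$ satisfies $\hat a^2=0$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $\cK$ be the field of fractions of $\Hom_\F(\cU\otimes\cU,\K)$. Then $\cL$ acts on $\cK$ by derivations, with $(xF)(u\otimes u')=F(ux\otimes u')$. Put $F_{ij}(u\otimes u')=f_{ij}(uu')$ and
\[F=F_{11},\qquad\sg=F_{21}/F_{11},\qquad\sg'=F_{12}/F_{11}.\]
By Proposition \ref{prop:minor}, the elements $F$, $F\sg$, $F\sg'$, $F\sg\sg'$ are annihilated by the ideal of $\cU$ generated by $a^3$.

We claim that $a\sg\ne0$. Otherwise, evaluate $(aF_{21})F_{11}-(aF_{11})F_{21}=0$ at $e^{t'x_1}e^{ty}\otimes e^{-ty}$. This gives
\[f_{21}(e^{t'x_1}v)\,f_{11}(e^{t'x_1})-f_{11}(e^{t'x_1}v)\,f_{21}(e^{t'x_1})=0\]
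for $v=a_y$, and hence for all $v\in\cL$. But for $v=x_2$ the coefficient of $t'^3$ on the left is $1$, by Proposition \ref{prop:minor}(b). In the same way, $a\sg'\ne0$.

\smallskip
\emph{Step 2.} Let $y_0,\dots,y_k\in\cL$. Let $\partial_l$ be the derivation of $\cK[[t_0,\dots,t_k]]$ given by $e^{t_l\ad y_l}a$, and let $\cK'$ be the field of fractions of that ring. Consider the homomorphism
\[\gamma=e^{s_0\partial_0}\cdots e^{s_k\partial_k}:\cK\to\cK'[[s_0,\dots,s_k]].\]
It maps $F$, $F\sg$, $F\sg'$, $F\sg\sg'$ to polynomials of degree at most $2$ in each $s_l$. Write $\gamma\sg=p_2/p_1$ and $\gamma\sg'=q_2/q_1$ in lowest terms in $\cK'[s_0,\dots,s_k]$. The four polynomials are then $r\,p_iq_j$ for a rational function $r$. Since the $p_iq_j$ have no common factor, $r$ is a polynomial. In particular $p_1$ divides $\gamma F$, so $p_1(0)\ne0$.

By Step 1, $\partial_l\sg\ne0$ and $\partial_l\sg'\ne0$. So both $\gamma\sg$ and $\gamma\sg'$ depend on $s_l$. Comparing degrees, we conclude that \emph{the vector $p=(p_1,p_2)$ has degree $1$ in each $s_l$}.

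\smallskip
\emph{Step 3.} Let $\partial$ be the derivation of $\cK[[t]]$ given by $a_y$. The series $\partial\sg$ is invertible, so we may define
\[X_y=\partial-\varphi,\qquad\text{where }\varphi=\frac{\partial^2\sg}{2\,\partial\sg}.\]
By Step 2, $e^{s\partial}\sg$ is a linear fractional function of $s$. So its Schwarzian derivative vanishes, which says that $\partial\varphi=\varphi^2$. It follows that $X_y^2(1)=X_y^2(\sg)=0$.

Return to $y_0,\dots,y_k$, and let $X_l$ be $X_{y_l}$ in the variable $t_l$. Since each $X_l$ is a derivation plus a multiplication,
\[\Psi:=e^{s_0X_0}\cdots e^{s_kX_k}(1,\sg)\]
is a scalar multiple of $(1,\gamma\sg)$. So $\Psi=\eta p$ with $\eta\in\cK'[[s_0,\dots,s_k]]$. Both $\Psi$ and $p$ have degree at most $1$ in $s_k$. Writing primes for derivatives in $s_k$, we get $\eta''p+2\eta'p'=0$. The vectors $p$ and $p'$ are independent because $\partial_k\sg\ne0$. So $\eta$ does not depend on $s_k$. Now set $s_k=0$ and repeat the argument with $s_{k-1}$, and so on. We find that $\eta$ is constant. Hence $\Psi$ has degree at most $1$ in $s_0$, and its coefficient of $s_0^2s_1\cdots s_k$ gives
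\begin{equation}\label{eq:square}
X_0^2\,X_1\cdots X_k\,(1,\sg)=0.
\end{equation}

\smallskip
\emph{Step 4.} Let $\fg$ be the Lie algebra of operators on $\cK$ generated by the coefficients of all the $X_y$. Taking first order parts maps $\fg$ onto $\cL$, and the kernel consists of multiplications by elements of $\cK$. Let $\hat a\in\fg$ be $X_y$ for $y=0$, and let $W\subseteq\cK$ be the $\fg$-module generated by $1$ and $\sg$. By \eqref{eq:square}, $\hat a^2W=0$.

Let $\kappa\in\fg\cap\cK$ and $m\ge1$. The operator $(\ad\hat a)^3(\kappa^m)$ vanishes on $W$, and it is multiplication by $a^3(\kappa^m)$. So $(e^{sa}\kappa)^m$ has degree at most $2$ in $s$ for every $m$, and therefore $a\kappa=0$. Since $\cL$ is simple, it acts trivially on $\fg\cap\cK$. Thus $\fg$ is a central extension of $\cL$.

Finally, the kernel of the action of $\fg$ on $W$ meets $\cK$ trivially. Its image in $\cL$ is an ideal that annihilates $\sg$, and so is zero. Hence $\fg$ acts faithfully on $W$.
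\end{proof}

\section{THE STRUCTURE THEOREM}\label{sec:main}

\subsection{Statement of the structure theorem}

\begin{definition}\label{def:order}
Let $(\cR,*)$ be $*$-simple and $K=K(\cR)$. A simple subalgebra $\cL$ of $\fsu(\cR,*)$ is an \emph{order} if it is the image of a subalgebra $\hL$ of $[K,K]$ with the following properties:
\begin{itemize}
\item[(O1)] $\hL$ generates $\cR$ as an associative algebra.
\item[(O2)] $\hL$ contains an element $a\ne0$ with $a^2=0$.
\item[(O3)] For each finite subset $S$ of $K$, there is a nonzero ideal $\jj$ of $\cL_a$ such that $bSb\subseteq\hL$ for all $b=aya$ with $y\in\hL$ and $\bar y\in\jj$.
\end{itemize}
Since $[b,[b,w]]=-2bwb$, condition (O3) says that finitely many elements of $\fsu(\cR,*)$ have common denominators in $\cL$.
\end{definition}

\begin{theorem}[\textbf{Structure theorem}]\label{thm:main}
Let $\cL$ be a simple Lie algebra over a field of characteristic $0$. Suppose that $\cL$ contains a nonzero ad-nilpotent element and is infinite-dimensional over its centroid.
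\begin{itemize}
\item[(a)] There is a $*$-simple associative algebra $(\cR,*)$ such that $\cL$ is isomorphic to $\fsu(\cR,*)$ or to an order in $\fsu(\cR,*)$.
\item[(b)] If $\cL$ is boundedly simple, or if $\cL_a$ is simple for some Jordan element $a$, then $\cL\cong\fsu(\cR,*)$ for some $*$-simple algebra $(\cR,*)$.
\end{itemize}
\end{theorem}

By (J1), $\cL$ has a nonzero Jordan element. If the Jordan algebra of some such element is PI, then both parts follow from Proposition \ref{prop:PI} and (Z3). So \emph{we assume \textup{(H1)} for the rest of the chapter}.

We start from any nonzero Jordan element $a$, chosen with $\cL_a$ simple if that is possible. We will replace $a$ three times by an element of the form $\beta h$. By \eqref{eq:local}, this preserves simplicity of $\cL_a$, because nonzero local algebras of simple Jordan algebras are simple \cite{AC}.

\subsection{Proof of part (a) of the structure theorem}

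\begin{pgraph}\ptitle{The algebra $\cR$}
By Remark \ref{rem:H2} and Theorem \ref{thm:quad}, we have a central extension $\fg\subseteq\End_\F(W)$ of $\cL$ with $\hat a^2=0$. The perfect central extension $\hL=[\fg,\fg]$ contains the elements $\hat ay\hat a=-\frac12[\hat a,[\hat a,y]]$, $y\in\fg$. These have square zero, and they map onto $\beta\cJ$. Replacing $\hat a$ by one of them with nonzero image, we may assume that $\hat a\in\hL$. From now on we write $a$ for $\hat a$. Every proper ideal of $\hL$ is central, so $a$ generates $\hL$ as an ideal.

Let $\cR_0$ be the subalgebra of $\End_\F(W)\oplus\End_\F(W)^{\mathrm{op}}$ generated by the pairs $(x,-x)$, $x\in\hL$, with the exchange involution. It is generated as an ideal by $a$. Let $\cR$ be its quotient by a $*$-ideal that is maximal among those not containing $a$. The image of $\hL$ in $\cR$ is again a perfect central extension of $\cL$, and we denote it by $\hL$. Then $\cR$ is $*$-simple and is generated by $\hL$. The centre of $\hL$ is central in $\cR$, so $\cL$ embeds in $\fsu(\cR,*)$, and (O1) and (O2) hold.
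\end{pgraph}

\begin{pgraph}\ptitle{The local algebra of $\cR$}
Let $\cA'=\cR_a$, with canonical map $\al:\cR\to\cA'$. Thus $\al(r)\al(r')=\al(rar')$. We put $\al(1)=0$, which is consistent with this rule because $a^2=0$, and we also regard $\al$ as a map on $\cU(\hL)$. With the involution $\al(r)^*=-\al(r^*)$, the algebra $\cA'$ is $*$-simple and $H(\cA')=\al(K)$.

For $x\in\hL$ we have $[a,[a,x]]=-2axa$, and $\cR$ has no nonzero central element of square zero. So $\bar x\mapsto\al(x)$ embeds the Jordan algebra $\cJ=\cL_a$ in $H(\cA')$. Let $\cB$ be the subalgebra of $\cA'$ generated by $\cJ$. Replacing $a$ by $aya$, where $y\in\hL$, replaces $\cA'$ by $\cA'_{\bar y}$. So by Lemma \ref{lem:normalize} we may assume that
\[\cJ=H(\cB).\]

Let $\Omega$ be maximal among the $*$-ideals of $\cB$ that meet $\cJ$ trivially. Then (H2) holds for $\cA=\cB/\Omega$. All elements of $\Omega$ are skew, so $r\omega=\omega r^*$ for $r\in\cB$ and $\omega\in\Omega$. Hence $\Omega[\cB,\cB]=0$. By freeness, $[\cB,\cB]$ generates a large ideal. Therefore Assumptions \ref{ass:B} hold for $\fg=\hL$, the algebra $\cB$, and $c(x)=\bar x$.
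\end{pgraph}

\begin{lemma}\label{lem:denom}
For each $q\in\cA'$ there is a large ideal $\ii$ of $\cB$ with $q\ii\subseteq\cB$.
\end{lemma}

\begin{proof}
Let $Y=\cA'/\cB$. If the lemma fails, let $k$ be minimal such that $\al(u)$ is not negligible in $Y$ for some $u\in\cU_k(\hL)$. Then $k\ge2$. Put $\psi_j(x)=\al(x^j)/j!$, and let $N(x)$ be the class of $\psi_k(x)$. By \ref{pg:lowest}, its image in $\bar Y$ has $a$-degree at most $1$.

Fix $x$ with $\bar x\ne0$. For $z=\bar y\in\cJ$,
\[\al(e^{tx})\,z\,\al(e^{-tx})=\al\big(e^{tx}\,aya\,e^{-tx}\big)\in\cJ[[t]].\]
Choose a large ideal $\ii'$ with $\psi_j(x)\ii'\subseteq\cB$ for $j<k$, and let $\ii=\ii'^2$. The coefficient of $t^{k+1}$ gives
\[\big(N(x)\,z\,\bar x-(-1)^k\,\bar x\,z\,N(x)\big)\,\ii=0\qquad\text{for }z\in\cJ.\]
Iterating, we obtain \eqref{eq:prop} for $\mu=z_1\bar xz_2\cdots\bar xz_{2l}$ with $z_i\in\cJ$. By Lemma \ref{lem:H}(b) and freeness, the span of these elements contains a large ideal $\fl$. So Lemma \ref{lem:B}(b) shows that all $N(x)$ are negligible, a contradiction.
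\end{proof}

\begin{pgraph}\ptitle{Conclusion of the proof of part (a)}
Let $S\subseteq K$ be finite. Choose a large ideal $\ii$ with $\al(S)\ii\subseteq\cB$. Then $\jj=H(\ii\,\ii^*)$ is a nonzero ideal of $\cJ$. If $\bar y\in\jj$ and $w\in S$, then $\bar y\,\al(w)\,\bar y\in H(\cB)=\cJ$. So it equals $\bar x$ for some $x\in\hL$, and
\[(aya)\,w\,(aya)=axa\in\hL.\]
This proves (O3). \qed
\end{pgraph}

\subsection{Proof of part (b) of the structure theorem}

\begin{pgraph}\ptitle{Preparation}
We keep the preceding notation. By Proposition \ref{prop:simple}, if $\ii$ is a large ideal of $\cB$, then $\ii\,\ii^*$ contains $\cJ$. So $\cB$ is the only large ideal, and $\cB^2=\cB$. By Lemma \ref{lem:denom}, $\cB$ is then a $*$-ideal of $\cA'$. Therefore
\[\cA'=\cB\quad\text{and}\quad\al(K)=\cJ.\]
For $p=\al(r)\in\cB$, write $\tilde p=ara\in\cR$. If $z\in\cJ$, then $\tilde z\in\hL$.

Let $f:\cR\to\F$ be any linear form that vanishes on $\hL+H(\cR)$. We will show that $f([\tilde z,K])=0$ for $z\in\cJ$. Since $f(r^*)=-f(r)$,
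\begin{equation}\label{eq:f}
f([\tilde z,w])=2f(\tilde zw)\qquad\text{for }w\in K.
\end{equation}
Make $Y=\Hom_\F(\cB,\F)$ a $\cB$-bimodule by $(mvm')(p)=v(m'pm)$. It has no nonzero negligible elements. Define $\Phi:\cU(\hL)\to Y$ by
\[\Phi(u)(p)=f(\tilde p\,u).\]
Then $\Phi$ vanishes on the ideal generated by $a^2$. Also $\Phi(1)=0$, since $a\cR a\subseteq\hL+H(\cR)$.

Let $g=e^{tx}$ with $x\in\hL$, and let $z,w\in\cJ$. Since $[\tilde z,g\tilde wg^{-1}]\in\hL[[t]]$, \eqref{eq:f} gives
\begin{equation}\label{eq:Phi}
\Phi(g^{-1})\big(z\,\al(g)\,w\big)=0.
\end{equation}
\end{pgraph}

\begin{pgraph}\label{pg:trace}
Suppose that $\bar x\ne0$ and that $v\in Y$ vanishes on $\cJ\bar x\cJ$. By Lemma \ref{lem:H}(b) and freeness, the span of $\cJ\bar x\cJ$ contains all commutators of $\cB^{(\bar x)}$. So $v(\mu\bar xp)=v(p\bar x\mu)$ for $\mu,p\in\cB$. In other words,
\[v\,\mu\,\bar x=\bar x\,\mu\,v\qquad\text{for }\mu\in\cB.\]
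\end{pgraph}

\begin{pgraph}\ptitle{The term of degree one}
The coefficient of $t^2$ in \eqref{eq:Phi} shows that $\Phi(x)$ vanishes on $\cJ\bar x\cJ$ for $x\in\hL$. So by \ref{pg:trace}, we can apply Lemma \ref{lem:B}(a) with $k=d=1$. We obtain a bimodule map $\delta:\cB\to Y$ with $\delta(\bar x)=\Phi(x)$ for generic $x$, and hence for all $x\in\hL$. By \eqref{eq:f},
\begin{equation}\label{eq:delta}
\delta(\cJ)(\cJ)=0.
\end{equation}
\end{pgraph}

\begin{pgraph}\ptitle{Terms of higher degree}
We claim that $\Phi=\delta\al$. Since $\al(g)\,w\,\al(g^{-1})\in\cJ[[t]]$, \eqref{eq:delta} gives
\[\delta\big(\al(g^{-1})\big)\big(z\,\al(g)\,w\big)=\delta\big(\al(g)\,w\,\al(g^{-1})\big)(z)=0.\]
So $\Phi'=\Phi-\delta\al$ also satisfies \eqref{eq:Phi}. Moreover, $\Phi'$ vanishes on $\cU_1(\hL)$ and on the ideal generated by $a^2$.

Suppose that $\Phi'$ vanishes on $\cU_{k-1}(\hL)$, where $k\ge2$, and put $N(x)=\Phi'(x^k)$. The coefficient of $t^{k+1}$ in \eqref{eq:Phi} for $\Phi'$ shows that $N(x)$ vanishes on $\cJ\bar x\cJ$. By \ref{pg:lowest}, \ref{pg:trace} and Lemma \ref{lem:B}(b), $N=0$. The claim follows by induction.
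\end{pgraph}

\begin{pgraph}\ptitle{Conclusion of the proof of part (b)}
Let $z\in\cJ$ and $w\in K$. Since $\hL$ generates $\cR$ and $\al(w)\in\cJ$, we have
\[f([\tilde z,w])=2\,\delta(\al(w))(z)=0.\]
As $f$ was arbitrary, $[\tilde z,K]\subseteq\hL$. So the ideal $\{x\in\hL\mid[x,K]\subseteq\hL\}$ of $\hL$ is not central, and hence it equals $\hL$. Thus $\hL$ is a noncentral Lie ideal of $K$.

Now $\cR$ is simple, or is a sum $\cR_1\oplus\cR_1^{\mathrm{op}}$ with $\cR_1$ simple. It satisfies no polynomial identity, because $\cJ$ is not PI. By Herstein's theorems \cite[Chaps.~1 and 2]{H}, every noncentral Lie ideal of $K$ then contains $[K,K]$. Therefore $\hL=[K,K]$ and $\cL\cong\fsu(\cR,*)$. \qed
\end{pgraph}

\section{CONCLUSIONS}\label{sec:conclude}

\subsection{Graded-simple algebras}\

The root vectors of a Lie torus are homogeneous and ad-nilpotent. For a graded-simple algebra, one element of this kind already gives a loop realization with classical or finite-dimensional coefficients.

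\begin{corollary}
Let $\Lambda$ be an abelian group, and let $\cL$ be a $\Lambda$-graded-simple Lie algebra containing a nonzero homogeneous ad-nilpotent element. Then $\cL$ is isomorphic to a graded subalgebra of $\mathfrak s\otimes\F[\Lambda]$ that maps onto $\mathfrak s$ under the augmentation. Here $\mathfrak s$ is a simple Lie algebra that is finite-dimensional over its centroid, or is $\fsu(\cR,*)$ or an order in $\fsu(\cR,*)$ for some $*$-simple $(\cR,*)$.
\end{corollary}

\begin{proof}
Each nonzero homogeneous element generates $\cL$ as an ideal. So $\cL$ has a maximal ideal, and the simple quotient $\mathfrak s$ receives each $\cL^\lambda$ injectively. Theorem \ref{thm:main} describes $\mathfrak s$. The embedding sends $x\in\cL^\lambda$ to its image in $\mathfrak s$ tensored with $t^\lambda$.
\end{proof}

\subsection{Remarks}

\begin{remark}
The condition on $\cL_a$ in Theorem \ref{thm:main}(b) is necessary for an order to be the whole algebra. Indeed, if the order $\cL$ equals $\fsu(\cR,*)$, then $\cL_a=\al([K,K])$ is a nonzero ideal of $H(\cR_a)$. That Jordan algebra is simple by \cite[Chaps.~1 and 2]{H}.
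\end{remark}

\begin{remark}
We have not proved that the hypotheses of part (b) can be omitted, and we have no example of a proper order. The obstacle is that the ideal in Lemma \ref{lem:denom} may shrink as $q$ varies. By part (b), a proper order could occur only in a simple Lie algebra that is not boundedly simple and in which $\cL_a$ is not simple.
\end{remark}

\begin{thebibliography}{BMM}

\bibitem[AB]{AB} B.~Allison and G.~Benkart, \emph{Unitary Lie algebras and Lie tori of type $\mathrm{BC}_r$, $r\ge3$}, Contemp. Math. \textbf{506} (2010), 1--47.

\bibitem[ABG]{ABG} B.~Allison, G.~Benkart and Y.~Gao, \emph{Lie algebras graded by the root systems $\mathrm{BC}_r$, $r\ge2$}, Mem. Amer. Math. Soc. \textbf{158} (2002).

\bibitem[AC]{AC} J.~A.~Anquela and T.~Cort\'es, \emph{Local and subquotient inheritance of simplicity in Jordan systems}, J. Algebra \textbf{240} (2001).

\bibitem[Ba]{Ba} A.~A.~Baranov, \emph{Finitary simple Lie algebras}, J. Algebra \textbf{219} (1999).

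\bibitem[BR]{BR} A.~A.~Baranov and J.~Rowley, \emph{Inner ideals of simple locally finite Lie algebras}, J. Algebra \textbf{379} (2013).

\bibitem[BMM]{BMM} K.~I.~Beidar, W.~S.~Martindale III and A.~V.~Mikhalev, \emph{Rings with generalized identities}, Marcel Dekker, 1996.

\bibitem[Be]{Be} G.~Benkart, \emph{On inner ideals and ad-nilpotent elements of Lie algebras}, Trans. Amer. Math. Soc. \textbf{232} (1977).

\bibitem[BZ]{BZ} G.~Benkart and E.~Zelmanov, \emph{Lie algebras graded by finite root systems and intersection matrix algebras}, Invent. Math. \textbf{126} (1996).

\bibitem[BM]{BM} S.~Berman and R.~V.~Moody, \emph{Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy}, Invent. Math. \textbf{108} (1992).

\bibitem[C]{C} C.-L.~Chuang, \emph{$*$-differential identities of prime rings with involution}, Trans. Amer. Math. Soc. \textbf{316} (1989).

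\bibitem[DS]{DS} T.~De~Medts and M.~Smet, \emph{Lie algebras graded by the root system $AG_2$}, arXiv:2611.12536.

\bibitem[F]{F} A.~Fern\'andez L\'opez, \emph{Jordan structures in Lie algebras}, Math. Surveys Monogr. \textbf{240}, Amer. Math. Soc., 2019.

\bibitem[FGG]{FGG} A.~Fern\'andez L\'opez, E.~Garc\'{\i}a and M.~G\'omez Lozano, \emph{The Jordan algebras of a Lie algebra}, J. Algebra \textbf{308} (2007).

\bibitem[GG]{GG} E.~Garc\'{\i}a and M.~G\'omez Lozano, \emph{An elemental characterization of strong primeness in Lie algebras}, J. Algebra \textbf{312} (2007).

\bibitem[G]{G} A.~N.~Grishkov, \emph{On local nilpotency of an ideal of a Lie algebra generated by an element of second order}, Sibirsk. Mat. Zh. \textbf{23} (1982).

\bibitem[H]{H} I.~N.~Herstein, \emph{Topics in ring theory}, University of Chicago Press, 1969.

\bibitem[MZ]{MZ} K.~McCrimmon and E.~Zelmanov, \emph{The structure of strongly prime quadratic Jordan algebras}, Adv. Math. \textbf{69} (1988).

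\bibitem[Mo]{Mo} S.~Montgomery, \emph{Fixed rings of finite automorphism groups of associative rings}, Lecture Notes in Math. \textbf{818}, Springer, 1980.

\bibitem[S]{S} G.~B.~Seligman, \emph{Rational methods in Lie algebras}, Marcel Dekker, 1976.

\bibitem[T]{T} J.~Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc., 1966.

\bibitem[Z1]{Z1} E.~I.~Zelmanov, \emph{On prime Jordan algebras II}, Siberian Math. J. \textbf{24} (1983).

\bibitem[Z2]{Z2} E.~I.~Zelmanov, \emph{Lie algebras with a finite grading}, Math. USSR-Sb. \textbf{52} (1985).

\end{thebibliography}

\end{document}
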